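\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\lrc{\lambda_{rc}}
\def\lrr{\lambda_{rr}}
\def\lcc{\lambda_{cc}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\tO{\widetilde O}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Ordering Large Triple Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
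\maketitle

\begin{abstract}
An unordered triple array prescribes the symbols in each row and column of a triple array, but not their positions.
We prove that every extremal unordered triple array with sufficiently large replication number can be ordered.
Thus Agrawal's conjecture from 1966, in the strong form proposed by Gordeev and \"Ohman, has at most finitely many exceptions.

We also construct a resolvable $((q^2+q+1)\times(q^3+q^2+q+1),\,(q^2+1)(q^2+q+1))$-triple array from every projective plane of sufficiently large order $q$.
This gives the first infinite family of non-extremal triple arrays, and confirms a second conjecture of Gordeev and \"Ohman for all large $q$.
Both results follow from one criterion for orderability, which we prove by absorption.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $(r\times c,v)$-\emph{triple array} is a table with $r$ rows and $c$ columns, filled with $v$ symbols so that no row or column repeats a symbol, all symbols occur the same number $e$ of times, and each of the following numbers is constant:
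\begin{enumerate}
\item[(RC)] the number of symbols shared by a row and a column,
\item[(RR)] the number of symbols shared by two different rows,
\item[(CC)] the number of symbols shared by two different columns.
\end{enumerate}
These designs go back to Agrawal~\cite{Agrawal}.
Apart from the trivial case $v=\max(r,c)$, they satisfy $v\ge r+c-1$, see~\cite{Bagchi,MPWY}.
They are called \emph{extremal} if $v=r+c-1$ and \emph{non-extremal} if $r+c-1<v<rc$.

Gordeev and \"Ohman~\cite{GO} divided the construction of a triple array into two tasks.
One first finds the sets of symbols for the rows and columns, which form an \emph{unordered} triple array, and then \emph{orders} it by placing the symbols in the cells.
In the extremal case, the first task amounts to choosing a point in a symmetric 2-design of order $e$, see~\cite{Agrawal,MPWY,GO}.
Agrawal's conjecture says that such a design with $e>2$ always leads to a triple array with the corresponding parameters.
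Its strong form reads as follows.

\begin{conjecture}[{\cite[Section 4]{GO}}]\label{conj:A}
Every extremal unordered triple array with $e>2$ can be ordered.
\end{conjecture}

Besides the small cases checked by computer in~\cite{GO}, the evidence consists of algebraic and geometric constructions.
Preece, Wallis and Yucas~\cite{PWY} treated the Paley designs, and Nilson and Cameron~\cite{NC} treated abelian difference sets with multiplier $-1$.
Most recently, Bagchi and Bagchi~\cite{BB} treated projective planes of odd order with an oval through the chosen point.
This gave the third infinite family of triple arrays, and left open the planes of even order.

Non-extremal triple arrays have been found for only two parameter sets, namely $(7\times15,35)$ in~\cite{MPWY} and $(21\times15,63)$ in~\cite{GO}.
The main construction of~\cite{GO} gives \emph{unordered} triple arrays with parameters
\begin{equation}\label{eq:family}
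r=q^2+q+1,\qquad c=q^3+q^2+q+1,\qquad v=(q^2+1)(q^2+q+1),\qquad e=q+1
\end{equation}
for all prime powers $q$, but an ordering was known only for $q=2$.

\begin{conjecture}[{\cite[Section 9]{GO}}]\label{conj:B}
A triple array with parameters~\eqref{eq:family} exists for every prime power $q$.
\end{conjecture}

In this paper we prove both conjectures for all sufficiently large parameters.
Theorem~\ref{thm:A} states that there is an absolute constant $e_0$ such that \emph{every} extremal unordered triple array with $e\ge e_0$ can be ordered.
Nothing is assumed about the underlying symmetric design, and only finitely many designs are left out.
Theorem~\ref{thm:B} states that a resolvable triple array with parameters~\eqref{eq:family} exists whenever there is a projective plane of order $q\ge q_0$.
We do not compute $e_0$ and $q_0$, and the conjectures remain open below these thresholds.

An ordering is a decomposition of a certain tripartite graph into triangles.
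The general decomposition theorems of Keevash~\cite{Keevash} and of Glock, K\"uhn, Lo and Osthus~\cite{GKLO} do not apply directly, since this graph can be very sparse and a few of its vertices may have no common neighbour.
We show that it is enough for most $2\times2$ rectangles of cells to bound many small, evenly distributed triangulated discs.

The proof follows the plan of refined absorption, due to Delcourt and Postle~\cite{DP}, and includes a regularity boosting step in the spirit of~\cite{GKLO}.
Absorbers made from triangulated surfaces appear in~\cite{KSSS}, and averaging over random cones is familiar from the study of coboundary expansion~\cite{Gromov}.
The closest tripartite result we know is that of Chen, Folz and Shan~\cite{CFS}, who colour the edges of a dense graph with prescribed, nearly full palettes at the vertices.
Their absorber also passes through an auxiliary digraph with a fixed family of short cycles, as in our Section~\ref{sec:cube}.
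In the language of that paper, our graphs may be sparse and our palettes far from full.

Section~\ref{sec:prelim} fixes the terminology and states the two probabilistic theorems that we use.
Section~\ref{sec:cube} concerns Eulerian digraphs, and Section~\ref{sec:crit} contains the ordering criterion.
We apply it to extremal arrays in Section~\ref{sec:agrawal} and to non-extremal arrays in Section~\ref{sec:nonextr}.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unordered triple arrays}

\begin{definition}[\cite{GO}]
An $(r\times c,v)$-\emph{unordered triple array} consists of $v$ symbols, $r$ \emph{row-sets} $R_i$ of $c$ symbols each, and $c$ \emph{column-sets} $C_j$ of $r$ symbols each.
Every symbol must lie in $e$ row-sets and $e$ column-sets, and the numbers $|R_i\cap C_j|$, $|R_i\cap R_{i'}|$ and $|C_j\cap C_{j'}|$, for $i\ne i'$ and $j\ne j'$, must be constants $\lrc$, $\lrr$ and $\lcc$.
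An \emph{ordering} is a triple array whose rows and columns have these contents.
Both objects are \emph{resolvable} if the symbols split into $r$ classes of equal size, so that the symbols of a class lie in the same row-sets and each column-set meets each class once.
\end{definition}

Double counting gives
\[
\lrc=e=rc/v,\qquad \lrr(r-1)=c(e-1),\qquad \lcc(c-1)=r(e-1).
\]
In the extremal case it follows that $\lrr=c-e$ and $\lcc=r-e$.
The letter $e$ always denotes the replication number, and never the base of the natural logarithm.

\subsection{Triangles and fillings}

To an unordered triple array we associate a digraph $\Gamma$ whose vertices are its rows $i$, symbols $x$ and columns $j$.
There is an arc $i\to x$ if $x\in R_i$, an arc $x\to j$ if $x\in C_j$, and an arc $j\to i$ for all $i,j$.
Arcs of the last kind are \emph{cells}.
We identify digraphs with their sets of arcs, so $|\Gamma|=3rc$.
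At each vertex $u$, the in-degree and out-degree have the same value $d(u)\ge e$, which is $c$, $e$ or $r$ for a row, symbol or column, respectively.

The \emph{triangles} of $\Gamma$ are the triples $ixj$ with $x\in R_i\cap C_j$.
Every arc lies in exactly $e$ triangles, and two arcs lie in at most one.
A set of arcs is \emph{decomposable} if it can be partitioned into triangles.
Reading $ixj$ as ``place $x$ in row $i$ and column $j$'', we see that an ordering exists if and only if $\Gamma$ is decomposable.

A \emph{circulation} on a digraph is a real function on its arcs with equal in-sum and out-sum at each vertex.
A set of arcs is \emph{Eulerian} if its indicator function is a circulation.
For a weighting $w$ of the triangles, put $\partial w(f)=\sum_{\tau\ni f}w(\tau)$.
This is always a circulation.

Let $F$ be a cycle in $\Gamma$, not necessarily directed.
A \emph{filling} of $F$ is a set of triangles which, as a simplicial complex, is a disc with boundary $F$.
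Its vertices and arcs outside $F$ are \emph{interior}.

\begin{lemma}\label{lm:sign}
Fix a filling of $F$ and a direction around $F$.
The triangles of the filling can be given weights $w=\pm1$ so that $\partial w$ is $1$ on the forward arcs of $F$, $-1$ on its backward arcs, and $0$ elsewhere.
If $F$ is directed and $A$ is the set of interior arcs, then both $A$ and $A\cup F$ are decomposable.
\end{lemma}
\begin{proof}
Orient the disc in accordance with $F$, and give weight $1$ to the triangles whose own direction agrees with this orientation.
The two triangles on an interior arc get opposite weights, which proves the first claim.
If $F$ is directed, the negative triangles partition $A$ and the positive ones partition $A\cup F$.
\end{proof}

A \emph{rectangle} $(i,i';j,j')$ is the 4-cycle on two distinct rows and two distinct columns, and its four cells are its \emph{corners}.
It is a \emph{tile} if some symbol $x$ lies in both rows and both columns.
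In that case, the four triangles formed by $x$ with the corners are a filling.

\subsection{Probabilistic tools}

Apart from Chernoff bounds, we need two results.
The first is Theorem~1.2 of~\cite{EGJ}, specialized to uniformity 3 and $\delta=1/3$.

\begin{theorem}[Ehard, Glock and Joos]\label{thm:EGJ}
Let $\Delta$ be sufficiently large, and let $H$ be a 3-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^{10}$ edges, any two of which share at most one vertex.
Consider at most $\Delta^{10}$ non-negative weight functions $\omega$ on $E(H)$, each with $\omega(E(H))\ge\Delta^{4/3}\max\omega$.
Then $H$ has a matching $\mathcal M$ with $\omega(\mathcal M)\ge(1-\Delta^{-1/1350})\,\omega(E(H))/\Delta$ for all these $\omega$.
\end{theorem}

The second is a case of the lower tail form of Suen's inequality~\cite[Theorem 10]{Janson}.

\begin{theorem}[Janson]\label{thm:Suen}
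Let $Z=\sum I_\alpha$ be a sum of indicators, each of which is a function of a given subset of a family of independent random variables.
Write $\alpha\sim\beta$ if $\alpha\ne\beta$ and their subsets meet.
Put $\mu=\E Z$, $\Delta=\sum_{\{\alpha,\beta\}:\,\alpha\sim\beta}\E I_\alpha I_\beta$ and $\delta=\max_\alpha\sum_{\beta\sim\alpha}\E I_\beta$. Then
\[
\Pr[Z\le\mu/2]\le\exp\Big(-\min\Big\{\frac{\mu^2}{32\Delta+16\mu},\ \frac{\mu}{12\delta}\Big\}\Big).
\]
\end{theorem}

\section{Circulations and hypercubes}\label{sec:cube}

The purpose of this section is to decompose all Eulerian subsets of a digraph using one fixed sparse family of short cycles.
Let $H_d$ be the $d$-dimensional hypercube, with a reference direction on each edge.
A closed walk in $H_d$ defines an integer circulation, and a \emph{square} is a 4-cycle.
Part (a) of the next lemma is the routing argument of Bene\v s~\cite{Benes}.

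\begin{lemma}\label{lm:cube}\
\begin{enumerate}[(a)]
\item Given pairs of vertices of $H_d$ with distinct sources and distinct targets, the sources can be joined to their targets by walks of length at most $2d$ that use each edge at most 4 times in total.
\item An integer circulation $z$ on $H_d$ with $|z|\le b$, where $b\in\Z$, is an integer combination of squares with coefficients of absolute value at most $2b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$, splitting $H_d$ into two halves by the last coordinate. The case $d=0$ is trivial.

(a) Link two pairs if their sources, or their targets, differ only in the last coordinate.
The resulting graph is a union of two matchings, so we can assign the pairs to the halves with linked pairs in different halves.
Move each source and target into its assigned half, which uses each edge between the halves at most 4 times.
Within each half the sources are distinct and so are the targets, and induction applies.

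(b) View the restrictions $z_0,z_1$ of $z$ to the halves as functions on $H_{d-1}$, with matching reference directions.
Their sum is a circulation.
By the integrality theorem for flows, the values of $(z_0+z_1)/2$ can be rounded up or down to give an integer circulation $z_0'$.
Both $z_0'$ and $z_1'=z_0+z_1-z_0'$ are bounded by $b$.
For each edge $f$ of $H_{d-1}$, subtract from $z$ the square through the two copies of $f$, with coefficient $z_0(f)-z_0'(f)$.
The result is a circulation that equals $z_0'$ and $z_1'$ on the halves, and hence vanishes between them.
Apply induction to each half.
\end{proof}

\begin{proposition}\label{prop:refine}
Let $Q$ be a loopless digraph with at most $m$ arcs, where $m\ge2$.
There are a loopless multidigraph $G$ on the same vertices, with arcs regarded as distinct from those of $Q$, and a family $\mathcal F$ of Eulerian subsets of $Q\cup G$, such that:
\begin{enumerate}[(a)]
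\item the total degrees satisfy $\deg_G(u)=O(\log^2m)\deg_Q(u)$ for all $u$;
\item each member of $\mathcal F$ has $O(\log m)$ arcs, and each arc lies in $O(\log m)$ members;
\item for every Eulerian $J\subseteq Q$, the set $J\cup G$ is a disjoint union of members of $\mathcal F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Discard isolated vertices.
Let $n_u$ be the least power of two with $n_u\ge\deg_Q(u)$, and let $2^d$ be the least power of two with $2^d\ge\sum n_u$, so that $d=O(\log m)$.
Taking the $n_u$ in decreasing order, we find disjoint subcubes $H(u)$ of $H_d$ with $n_u$ vertices.
They cover at least half of $H_d$.
Hence there is a map $\pi$ from $V(H_d)$ to $V(Q)$ that sends $H(u)$ to $u$ and has $|\pi^{-1}(u)|\le4\deg_Q(u)$.

For each arc $f=(u,w)$ of $Q$, choose vertices $f^-\in H(u)$ and $f^+\in H(w)$, all distinct.
Join $f^-$ to $f^+$ by a new edge $\hat f$, and also by a walk $W_f$ as in Lemma~\ref{lm:cube}(a).
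Let $\mathcal C$ consist of 16 copies of every square and one copy of every closed walk $\hat f-W_f$, each taken in both directions.
Every edge is traversed $O(d)$ times by $\mathcal C$, equally often in the two directions.

For each step from $a$ to $b$ of each walk in $\mathcal C$, put an arc $\pi(a)\to\pi(b)$ into $G$, unless $\pi(a)=\pi(b)$.
Label this arc by the edge traversed, and label each $f\in Q$ by $\hat f$.
Let $\mathcal F$ consist of the sets of arcs arising from single walks in $\mathcal C$, together with all pairs of oppositely directed arcs with the same label.
Then (a) and (b) hold.

Let $J\subseteq Q$ be Eulerian.
At each $u$, pair the arcs $f\in J$ entering $u$ with the arcs $g\in J$ leaving $u$, and join $f^+$ to $g^-$ inside $H(u)$ by Lemma~\ref{lm:cube}(a).
Together with the $W_f$ for $f\in J$, these walks form a circulation bounded by 8.
By Lemma~\ref{lm:cube}(b), it is a sum of squares from $\mathcal C$.
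Adding the walks $\hat f-W_f$ for $f\in J$, we obtain a subcollection of $\mathcal C$ whose sum equals $\sum_{f\in J}\hat f$, except on edges inside the subcubes $H(u)$.
Such edges are not labels.
Remove from $J\cup G$ the members of $\mathcal F$ given by this subcollection.
Each label now occurs equally often in the two directions, so the remaining arcs can be paired off.
\end{proof}

\section{An ordering criterion}\label{sec:crit}

\begin{definition}\label{def:fill}
An unordered triple array is \emph{$K$-fillable} if $rc\le e^5$, and one can declare some rectangles \emph{good} and assign to each good rectangle $\rho$ a random filling $D_\rho$ with at most $K$ triangles, so that:
\begin{enumerate}
\item[(F1)] each cell is a corner of at most $Krc/e$ rectangles that are not good;
\item[(F2)] for each good $\rho$, any given vertex is interior to $D_\rho$ with probability at most $Ke^{-1/2}$;
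\item[(F3)] each triangle $\tau$ satisfies $\sum_{\rho\text{ good}}\Pr[\tau\in D_\rho]\le K(\log e)^K\,rc/e$.
\end{enumerate}
\end{definition}

There are about $(rc)^2/4$ rectangles and $erc$ triangles, so (F3) says that no triangle is used much more often than average.

\begin{theorem}\label{thm:crit}
For every $K$, all $K$-fillable unordered triple arrays with sufficiently large $e$ can be ordered.
\end{theorem}

In the rest of this section, the array is $K$-fillable, $e$ is large, and implied constants may depend on $K$.
We write $\tO(y)$ for a quantity of absolute value at most $y(\log e)^{O(1)}$, and we fix $p=e^{-1/10000}$.

\subsection{Sparse sets of arcs}

Define three matrices indexed by the arcs of $\Gamma$.
Let $M_1(f,g)=1/e$ if $f\ne g$ lie in a common triangle, and $M_1(f,g)=0$ otherwise.
Let $M_2(f,g)$ be the sum of $1/d(u)$ over the common ends $u$ of $f$ and $g$.
Let
\[
M_3(f,g)=\frac1{rc}\sum_\rho\Pr[g\text{ is interior to }D_\rho],
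\]
where the sum is over the good rectangles with corner $f$.

The matrices $M_1$ and $M_2$ are symmetric, with row sums 2 and 4 and entries at most $2/e$.
The row sums of $M_3$ are $O(1)$.
Its column sums are $\tO(1)$ by (F3), as an arc lies in $e$ triangles.
Its entries are $O(e^{-1/2})$ by (F2), as opposite vertices of a rectangle are non-adjacent, and so every interior arc has an interior end.
Put
\[
M=M_1+M_2+M_3+M_3^{\mathsf T},\qquad \Lambda=M+M^2+M^3+M^4 .
\]
Then $\Lambda$ is symmetric, its entries are $\tO(e^{-1/2})$, and its largest row sum $\sigma$ is $\tO(1)$.
We measure the sparseness of a set or multiset $B$ of arcs by its \emph{norm}
\[
\|B\|=\max_f\sum_{g\in B}\Lambda(f,g).
\]

\begin{lemma}\label{lm:pack}
Let $\kappa\ge1$ and $\beta\ge e^{-1/4}$ satisfy $\kappa^2\beta=\tO(p)$.
For $1\le n\le N$, let $F_n$ be a set of $\tO(1)$ arcs, and let $S_n$ be a random set of $\tO(1)$ arcs with
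\[
\Pr[g\in S_n]\le\kappa\sum_{f\in F_n}\Lambda(f,g)\qquad\text{for all }g.
\]
Suppose that a set $B$ and the multiset union of the $F_n$ both have norm at most $\beta$.
Then the $S_n$ have outcomes that are pairwise disjoint and disjoint from $B$, and whose union has norm $\tO(\kappa\beta)$.
\end{lemma}
\begin{proof}
Choose the $S_n$ in turn, each conditioned on avoiding $B$ and the earlier sets.
Stop if the norm of the union exceeds $\beta'=8\sigma\kappa\beta$.
Until then, the unconditioned $S_n$ meets a forbidden arc with probability at most $\kappa|F_n|(\beta+\beta')=\tO(p)<1/2$.
So conditioning at most doubles all probabilities.

Fix $f$, and let $X_n=\sum_{g\in S_n}\Lambda(f,g)$, with $X_n=0$ after stopping.
These variables are bounded by some $\eta=\tO(e^{-1/2})$.
Their conditional expectations, given the past, are bounded by constants with sum at most $2\sigma\kappa\beta=\beta'/4$.
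As $\exp(y)\le1+2y$ on $[0,1]$, we get $\E\exp(\sum X_n/\eta)\le\exp(\beta'/2\eta)$.
Hence $\Pr[\sum X_n>\beta']\le\exp(-\beta'/2\eta)$.
A union bound over the at most $3e^5$ arcs $f$ shows that, with positive probability, the process does not stop.
\end{proof}

\subsection{Absorbers}

Call a random choice of an arc $g$, given an arc $f$, a \emph{step} if each value $g$ has probability at most $M(f,g)$.
An arc reached from $f$ in $n$ steps equals $g$ with probability at most $M^n(f,g)$.

\begin{lemma}\label{lm:gadgets}\
\begin{enumerate}[(a)]
\item Let $u\ne w$ be ends of arcs $f$ and $f'$, respectively.
There is a random directed path from $u$ to $w$, of length at most 7, that contains each arc $g$ with probability at most $\Lambda(f,g)+\Lambda(f',g)$.
\item A directed cycle $F$ of length $\tO(1)$ has a random filling with $\tO(1)$ triangles, in which each arc $g$ is interior with probability $\tO(1)\sum_{f\in F}\Lambda(f,g)$.
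\end{enumerate}
\end{lemma}
\begin{proof}
(a) Walk randomly forwards from $u$ until a column $j$ is reached, which takes at most two steps.
Independently, walk randomly backwards from $w$ until a column is reached, and then two steps further to a row $i$.
Since $\lrc$ is constant, $i$ is uniformly distributed.
So the cell $j\to i$ is one more $M_2$-step of the forward walk.
Take a path inside the resulting walk from $u$ to $w$.

(b) We build the disc from the outside in.
For each segment $i\to x\to j$ of $F$, choose a uniformly random row $i^*$ and column $j^*$ containing $x$.
Take the triangles $ixj^*$, $i^*xj^*$ and $i^*xj$, and replace the segment by $i,j^*,i^*,j$.
This turns $F$ into a cycle $W$ of cells.
All new arcs are one or two $M_1$-steps from $F$.

Next, join each row $u$ of $W$ to a uniformly random column $u'$, and each column $u$ of $W$ to a uniformly random row $u'$.
The vertices $u'$ form a second cycle of cells $W'$.
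Join one more uniformly random row to all columns of $W'$.
The inside of $W$ is now divided into rectangles, and we fill each of them by an independent copy of $D_\rho$.

Each arc joining $u$ to $u'$ is one $M_2$-step from $W$.
The other new cells are uniformly distributed, so they are two $M_2$-steps from a cell of $F$.
Each rectangle has a corner that lies on $W$ or is uniformly distributed, and given this corner, the opposite corner is uniformly distributed.
Hence the interior arcs of its filling are one $M_3$-step further.
Altogether, every new arc is between one and three steps from $F$.

The construction gives a filling of $F$, unless some rectangle is not good or two vertices meant to be distinct coincide.
By (F1) and (F2), this has probability $\tO(e^{-1/2})$.
Conditioning on success at most doubles all probabilities.
\end{proof}

\begin{proposition}\label{prop:absorb}
For every $Q\subseteq\Gamma$ with $\|Q\|=\tO(p)$, there is a set $A\subseteq\Gamma\setminus Q$ with $\|A\|=\tO(p)$ such that $A\cup J$ is decomposable for every Eulerian $J\subseteq Q$.
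\end{proposition}
\begin{proof}
Take $G$ and $\mathcal F$ from Proposition~\ref{prop:refine}.
By part (a) of that proposition, we can assign to each arc $u\to w$ of $G$ an arc of $Q$ at $u$ and an arc of $Q$ at $w$, using each arc of $Q$ only $\tO(1)$ times.
By Lemmas~\ref{lm:gadgets}(a) and~\ref{lm:pack}, the arcs of $G$ can be replaced by arc-disjoint directed paths in $\Gamma\setminus Q$, whose union $B$ has norm $\tO(p)$.

Each member of $\mathcal F$ becomes an Eulerian subset of $Q\cup B$, which we split into directed cycles.
These cycles have length $\tO(1)$, and each arc lies in $\tO(1)$ of them.
By Lemmas~\ref{lm:gadgets}(b) and~\ref{lm:pack}, each such cycle $F$ has a filling with interior arc set $A_F$, where the $A_F$ are pairwise disjoint, avoid $Q\cup B$, and have a union of norm $\tO(p)$.
Put $A=B\cup\bigcup A_F$.

If $J\subseteq Q$ is Eulerian, then some of the cycles partition $J\cup B$.
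Using Lemma~\ref{lm:sign}, decompose $A_F\cup F$ for these cycles and $A_F$ for all others.
\end{proof}

\subsection{Fractional decompositions}

Removing $Q$ and $A$ destroys the regularity of $\Gamma$.
We restore it by weighting the triangles.

\begin{proposition}\label{prop:frac}
Let $B\subseteq\Gamma$ be Eulerian with $\|B\|=\tO(p)$, and let $\Gamma'=\Gamma\setminus B$.
The triangles of $\Gamma'$ have a weighting $w$ with $0\le w\le2/e$ and $\partial w=1$ on $\Gamma'$.
\end{proposition}
\begin{proof}
We first find, for each circulation $z$ on $\Gamma$, a weighting $\Phi z$ of all triangles with
\begin{equation}\label{eq:Phi}
\|\Phi z\|_\infty=\tO(1/e)\|z\|_\infty,\qquad \|z-\partial\Phi z\|_\infty=O(1/e)\|z\|_\infty .
\end{equation}
Let $z_x$ be the in-sum of $z$ at a symbol $x$, and put
\[
w^*(ixj)=\frac{z(i,x)+z(x,j)}{e}-\frac{z_x}{e^2}.
\]
Then $\|w^*\|_\infty\le3\|z\|_\infty/e$, and $\partial w^*=z$ on all arcs incident with symbols.
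So $Z=z-\partial w^*$ is a circulation supported on the cells, that is, an $r\times c$ matrix with zero row and column sums, and $\|Z\|_\infty\le4\|z\|_\infty$.
Writing $\mathbf e_i$ and $\mathbf e_j$ for unit vectors, the zero sums give
\[
Z=\frac1{rc}\sum_{i,i',j,j'}Z(i,j)\,(\mathbf e_i-\mathbf e_{i'})(\mathbf e_j-\mathbf e_{j'})^{\mathsf T}.
\]
If $\rho=(i,i';j,j')$ is good, then by Lemma~\ref{lm:sign} the matrix $(\mathbf e_i-\mathbf e_{i'})(\mathbf e_j-\mathbf e_{j'})^{\mathsf T}$ is the image under $\partial$ of the expected signed filling $D_\rho$.
Let $\Phi z$ be $w^*$ plus the corresponding combination of expected signed fillings, omitting the rectangles that are not good.
The two bounds in~\eqref{eq:Phi} follow from (F3) and (F1), respectively.

Now let $w_0$ be $1/e$ on the triangles of $\Gamma'$ and zero elsewhere.
Given $w_n$, put $z_n=1_{\Gamma'}-\partial w_n$, and obtain $w_{n+1}$ by adding $\Phi z_n$ to $w_n$ on the triangles of $\Gamma'$ only.
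Each $z_n$ is a circulation supported on $\Gamma'$.
Since $\Lambda\ge M_1$, an arc of $\Gamma'$ lies in at most $e\|B\|=\tO(pe)$ triangles that meet $B$.
Together with~\eqref{eq:Phi}, this gives $\|z_0\|_\infty=\tO(p)$ and $\|z_{n+1}\|_\infty=\tO(p)\|z_n\|_\infty$, uniformly in $n$.
Hence $w_n$ converges to a weighting $w$ with $\partial w=1_{\Gamma'}$ and $\|w-w_0\|_\infty=\tO(p/e)$.
\end{proof}

\subsection{Completing the ordering}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $Q_0$ contain each arc independently with probability $p$.
By Chernoff bounds, we may fix $Q_0$ so that $\|Q_0\|=\tO(p)$ and every arc lies in at least $p^2e/2$ triangles whose other two arcs are in $Q_0$.
For each $f\in Q_0$, consider the other two arcs of a uniformly random triangle on $f$.
Applying Lemma~\ref{lm:pack} to these pairs, we extend $Q_0$ to a decomposable set $Q$ of norm $\tO(p)$.
Take $A$ from Proposition~\ref{prop:absorb}.
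It is decomposable, as we may take $J=\emptyset$, so Proposition~\ref{prop:frac} gives a weighting $w$ for $\Gamma'=\Gamma\setminus(Q\cup A)$.

Form a hypergraph $H$ on the arcs of $\Gamma'$ by keeping each triangle $\tau$ of $\Gamma'$ independently with probability $e\,w(\tau)/2$.
We may assume that all degrees are within $e^{2/3}$ of $e/2$. Put $\Delta=e/2+e^{2/3}$.
For each $f\in\Gamma$, let
\[
\omega_f(\tau)=\sum_{g\in\tau}\Lambda(f,g),\qquad \sigma_f=\sum_{g\in\Gamma'}\Lambda(f,g).
\]
Then $1\le\sigma_f\le\sigma$, $\max\omega_f=\tO(e^{-1/2})$ and $\omega_f(E(H))\ge(1-O(e^{-1/3}))\Delta\sigma_f$.
So Theorem~\ref{thm:EGJ} applies, and gives arc-disjoint triangles $\mathcal M$ with $\omega_f(\mathcal M)\ge(1-O(e^{-1/1350}))\sigma_f$ for all $f$.
In other words, the set $L$ of uncovered arcs of $\Gamma'$ has norm $\tO(e^{-1/1350})$.

For $f\in L$, choose a uniformly random triangle on $f$ whose other two arcs lie in $Q_0$.
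These pairs of arcs satisfy the hypothesis of Lemma~\ref{lm:pack} with $\kappa=2p^{-2}$, because $p^{-4}e^{-1/1350}\le p$.
Thus $L$ is covered by arc-disjoint triangles within $L\cup Q_0$.
The arcs still uncovered form a set $A\cup J$ with $J\subseteq Q$.
Since $\Gamma$, $A$ and all triangles are Eulerian, so is $J$.
Hence $A\cup J$ is decomposable, and so is $\Gamma$.
\end{proof}

\section{Agrawal's conjecture}\label{sec:agrawal}

In the extremal case, two tiles will be enough to fill a rectangle.
We find them using a variance bound.

\begin{lemma}\label{lm:var}
In an extremal unordered triple array, every set $S$ of symbols satisfies
\[
\sum_i\Big(|S\cap R_i|-\frac{e|S|}r\Big)^2\le e|S|,\qquad \sum_j\Big(|S\cap C_j|-\frac{e|S|}c\Big)^2\le e|S|.
\]
\end{lemma}
\begin{proof}
The numbers $\xi_i=|S\cap R_i|-e|S|/r$ sum to zero.
Since $c-\lrr=e$, the vector $y=\sum\xi_i1_{R_i}$ has squared length $e\sum\xi_i^2$.
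Therefore $\sum\xi_i^2=\langle 1_S,y\rangle\le(e|S|\sum\xi_i^2)^{1/2}$.
For columns, use $r-\lcc=e$.
\end{proof}

\begin{theorem}\label{thm:A}
There is a constant $e_0$ such that every extremal unordered triple array with $e\ge e_0$ can be ordered.
In particular, Conjecture~\ref{conj:A} has at most finitely many exceptions up to isomorphism.
\end{theorem}
\begin{proof}
By transposing, assume $r\le c$, and write $\lambda=\lcc$.
From $e=rc/(r+c-1)$ and $e\ge2$ we get $e<r<2e$, so $1\le\lambda<e$.
From $\lambda(c-1)=r(e-1)$ we get $\lambda c=\Theta(e^2)$ and $c\le2e^2$.
In particular, there are finitely many arrays for each $e$.
By Theorem~\ref{thm:crit}, it suffices to verify (F1)--(F3) with an absolute constant $K$.

Call $(i,i';j,j')$ good if both
\[
S=R_i\cap R_{i'}\cap C_j\qquad\text{and}\qquad S'=R_i\cap R_{i'}\cap C_{j'}
\]
have at least $e/4$ elements.
Apply Lemma~\ref{lm:var} to the $e$-set $R_i\cap C_j$.
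As $e^2/r>e/2$, for given $i$ and $j$ at most 16 rows $i'$ have $|S|<e/4$.
The same holds for $S'$, so a cell is a corner of at most $32c$ rectangles that are not good. This proves (F1).

For a good rectangle, consider the triples $(x,k,x')$ in which $k\ne j,j'$ is a column, $x\in S\cap C_k$, $x'\in S'\cap C_k$ and $x\ne x'$.
Each gives a filling by the two tiles $(i,i';j,k)$ and $(i,i';k,j')$.
We claim that there are $\Omega(e^4/c)$ such triples.

Suppose first that $c\le e^2/128$.
By Lemma~\ref{lm:var} and the Cauchy--Schwarz inequality,
\[
\sum_k|S\cap C_k|\,|S'\cap C_k|\ge\frac{e^2|S||S'|}c-e\sqrt{|S||S'|}\ge\frac{e^4}{16c}-e^2.
\]
Each of the cases $k=j$, $k=j'$ and $x=x'$ contributes at most $e\lambda<e^2$, so at least $e^4/(32c)$ triples remain.

Suppose next that $c>e^2/128$, so that $\lambda=O(1)$.
There are $(c-2)\lambda^2$ triples with $k\ne j,j'$, $x\in C_j\cap C_k$ and $x'\in C_k\cap C_{j'}$.
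A given $x$ or $x'$ occurs in at most $e\lambda$ of them.
Since $|C_j\setminus S|\le2\lambda$, $|C_{j'}\setminus S'|\le2\lambda$ and $|C_j\cap C_{j'}|=\lambda$, only $O(e)$ triples have to be discarded. The claim follows.

Let $D_\rho$ be the filling given by a uniformly random triple.
A given vertex occurs in $O(e\lambda)=O(e^3/c)$ triples, which proves (F2).
A given triangle fixes one of $i,i'$ and two consecutive terms of $j,x,k,x',j'$.
There are at most $e$ choices for the other row, since it contains the fixed symbol, and at most $2e$ for each of the other three terms.
So the triangle lies in $O(e^4)$ fillings in total, each of probability $O(c/e^4)$.
The sum in (F3) is therefore $O(c)=O(rc/e)$.
\end{proof}

Applying this to the extremal resolvable unordered triple arrays of~\cite[Section 5.3]{GO}, we obtain the following families.
The first includes the even orders not covered by~\cite{BB}, once they are large enough.

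\begin{corollary}
There is a resolvable triple array with parameters
\begin{enumerate}[(a)]
\item $((q+1)\times q^2,\,q(q+1))$, whenever there is an affine plane of order $q\ge e_0$;
\item $((4m-1)\times4m,\,8m-2)$, whenever there is a Hadamard matrix of order $4m\ge2e_0$;
\item $\big(\frac{q^n-1}{q-1}\times q^n,\,\frac{q(q^n-1)}{q-1}\big)$, whenever $q$ is a prime power and $q^{n-1}\ge e_0$.
\end{enumerate}
\end{corollary}

\section{Non-extremal triple arrays from projective planes}\label{sec:nonextr}

\subsection{A family of unordered triple arrays}

We use the construction of~\cite[Section 5.1]{GO}, which combines a symmetric 2-design with a resolvable one.
In place of $\PG(3,q)$ we take a resolvable design with the same parameters that is built over a projective plane.
Designs of this kind are classical, see Lorimer~\cite{Lorimer}.
Their advantage here is that they allow an independent choice at every point of the plane.
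We write $ss'$ for the line through two points $s$ and $s'$.

\begin{construction}\label{constr}
Take a projective plane of order $q$.
For each point $s$, take a bijection $h_s$ from the lines through $s$ to $\Z_{q+1}$.
The columns are $\infty$ and the pairs $(s,\alpha)$, where $s$ is a point, called the \emph{base} of the column, and $\alpha\in\Z_{q+1}\setminus\{0\}$.
The symbols are the following sets of columns, where $z$ is a point and $L$ is a line not through $z$:
\[
B_z=\{\infty\}\cup\{(z,\alpha):\alpha\ne0\},\qquad B_{z,L}=\{(s,\,h_s(L)-h_s(sz)):s\in L\}.
\]
The point $z$ is the \emph{class} of these symbols.
The rows are the lines of the plane.
Let $R_i$ consist of the symbols whose class lies on $i$, and let $C_j$ consist of the symbols that contain $j$.
\end{construction}

\begin{proposition}
Construction~\ref{constr} gives a resolvable unordered triple array with parameters~\eqref{eq:family}.
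\end{proposition}
\begin{proof}
Fix a column $(s,\alpha)$.
The equation $h_s(L)-h_s(N)=\alpha$ defines a bijection $N\leftrightarrow L$ on the lines through $s$, with $L\ne N$.
The column lies in $B_{z,L}$ exactly when $z\ne s$ lies on the corresponding line $N$.
Hence the $q^2+1$ symbols of each class partition the columns.
For two columns with distinct bases $s$ and $s'$, the two lines $N$ corresponding to $L=ss'$ meet in one point, which is off $L$.
So these columns share exactly one symbol.
Any other two columns share just one symbol $B_z$.
Thus $\lcc=1$.
A row-set is a union of $q+1$ classes, and two row-sets share one class, so $\lrc=q+1$ and $\lrr=q^2+1$.
\end{proof}

For distinct rows $i,a$ and a column $j$, let $x(i,a,j)$ be the symbol of class $i\cap a$ that contains $j$.
The proof above also shows the following.
\begin{itemize}
\item[($*$)] If $j$ has base $s\notin i$, then the symbols in $R_i\cap C_j$ have the form $B_{z,L}$, and $z\leftrightarrow L$ is a bijection between the points of $i$ and the lines through $s$. It depends only on $i$, $j$ and $h_s$.
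\end{itemize}

From now on $q$ is large and the $h_s$ are independent and uniformly random.
``With high probability'' means with probability tending to 1 as $q\to\infty$.

\begin{lemma}\label{lm:local}
With high probability, both of the following hold for all choices of the objects involved.
\begin{enumerate}[(a)]
\item Let $k$ be a column whose base $s$ lies neither on the row $a$ nor on the line $L$.
Then at most $\log^2q$ columns of a symbol $B_{z,L}$ share a symbol of $R_a$ with $k$.
\item Let $k,k'$ be columns with distinct bases $s,s'$, whose common symbol has class $z$, and let $i,i'$ be rows that miss $s$, $s'$ and $z$.
Then there are at most $\log^2q$ rows $a$ through $z$ for which $x(i,a,k)$ and $x(i',a,k')$ share a column with base off $ss'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $L\ne L'$, the symbols $B_{z,L}$ and $B_{z',L'}$ meet if and only if $h(L)-h(N)=h(L')-h(N')$, where $h=h_{L\cap L'}$, and $N\ne L$ and $N'\ne L'$ are certain lines through $L\cap L'$.
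This is impossible if $N=N'$.
Otherwise, either some line occurs only once in the equation, or the equation is $2(h(L)-h(L'))=0$.
In all cases the probability is $O(1/q)$.

For (a), fix $h_s$.
By ($*$), for each $s'\in L$ there is one symbol $B_{z',ss'}$ in $R_a\cap C_k$.
Whether it meets $B_{z,L}$ depends only on $h_{s'}$.

For (b), fix $h_s$ and $h_{s'}$.
By ($*$), the two symbols have lines $L\ni s$ and $L'\ni s'$, and different rows $a$ give different lines $L$.
Only rows with $L,L'\ne ss'$ can count, and for these the points $L\cap L'$ are distinct and different from $s,s'$.

In both cases we are counting at most $q+1$ independent events of probability $O(1/q)$.
The probability that more than $\log^2q$ of them occur is smaller than any power of $1/q$, and a union bound completes the proof.
\end{proof}

\subsection{Ladders}

Call a rectangle $(i,i';j_1,j_2)$ \emph{regular} if its columns are not $\infty$ and have distinct bases $t_1,t_2$, neither of which lies on $i$ or $i'$.
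We fill such rectangles as in Figure~\ref{fig:ladder}.

\begin{definition}\label{def:ladder}
A \emph{ladder} for a regular rectangle consists of rows $a_1,a_2,b$ and columns $k_m,k_m'$ with bases $s_m,s_m'$, for $m=1,2$, such that the eight rectangles
\[
(i,a_m;j_m,k_m),\quad(i',a_m;j_m,k_m'),\quad(a_m,b;k_m,k_m'),\quad(i,b;k_1,k_2),\quad(i',b;k_1',k_2')
\]
are tiles.
Writing $z_m=i\cap a_m$ and $z_m'=i'\cap a_m$, we also require \emph{general position}:
\begin{itemize}
\item the rows $i,i',a_1,a_2$ are distinct, and so are the ten points $t_m,z_m,z_m',s_m,s_m'$;
\item none of $s_1,s_1',s_2,s_2'$ is collinear with two others among the ten points;
\item $b$ avoids the ten points and all intersections of two distinct lines spanned by them.
\end{itemize}
\end{definition}

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
\node (i) at (0,2) {$i$};
\node (ip) at (0,-2) {$i'$};
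\node (j1) at (-4.2,0) {$j_1$};
\node (j2) at (4.2,0) {$j_2$};
\node (a1) at (-2.6,0) {$a_1$};
\node (a2) at (2.6,0) {$a_2$};
\node (b) at (0,0) {$b$};
\node (k1) at (-1.2,0.7) {$k_1$};
\node (k2) at (1.2,0.7) {$k_2$};
\node (l1) at (-1.2,-0.7) {$k_1'$};
\node (l2) at (1.2,-0.7) {$k_2'$};
\foreach \u/\w in {j1/i,j1/ip,j1/a1,j2/i,j2/ip,j2/a2,k1/i,k1/a1,k1/b,k2/i,k2/a2,k2/b,l1/ip,l1/a1,l1/b,l2/ip,l2/a2,l2/b}
  \draw (\u) -- (\w);
\end{tikzpicture}
\end{center}
\caption{A ladder. The edges are cells, and each of the eight bounded faces is a tile.}
\label{fig:ladder}
\end{figure}

The lines $i,i',a_1,a_2$ are among those spanned by the ten points, so the points $s_m,s_m'$ lie on none of the five rows.
The eight tiles have symbols $B_{z,L}$ with eight different lines $L$.
Hence a ladder is a filling, with 32 triangles and 15 interior vertices.

\begin{lemma}\label{lm:upper}
With high probability, each triangle lies in $O(q^6\log^6q)$ ladders, counted over all regular rectangles.
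\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lm:local}.
General position ensures its hypotheses in each use below.
By symmetry, the column of the triangle is $k_1$ or $j_1$.
This column is joined to three rows in Figure~\ref{fig:ladder}.
One is given, another contains the given symbol, and so there are $O(q^3)$ choices for the three rows.

If the column is $k_1$, we know $i,a_1,b$.
There are $O(q)$ choices for $k_1'\in x(a_1,b,k_1)$.
There are then at most $\log^2q$ choices for $j_1\in x(i,a_1,k_1)$, which shares a symbol of $R_{a_1}$ with $k_1'$, and $O(q)$ choices for the row $i'$, which contains that symbol.

If the column is $j_1$, we know $i,i',a_1$.
In the same way, there are $O(q)$ choices for $k_1\in x(i,a_1,j_1)$, at most $\log^2q$ for $k_1'\in x(i',a_1,j_1)$, and $O(q)$ for $b$.

In both cases there are next $O(q)$ choices for $k_2\in x(i,b,k_1)$, and at most $\log^2q$ for $k_2'\in x(i',b,k_1')$, which shares a symbol of $R_b$ with $k_2$.
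Finally, Lemma~\ref{lm:local}(b) leaves at most $\log^2q$ choices for $a_2$, and these determine $j_2$.
\end{proof}

\begin{lemma}\label{lm:lower}
With high probability, for every regular rectangle and every set $W$ of at most $\sqrt q$ vertices of $\Gamma$, at least $q^2/3$ ladders for the rectangle have no interior vertex in $W$.
\end{lemma}
\begin{proof}
Here symbols are identified by their indices, so that the vertex set does not depend on the $h_s$.
Fix the rectangle, the set $W$, and the bijections $h_{t_1},h_{t_2}$.
By ($*$), points $z_m\in i$ and $z_m'\in i'$ correspond to lines $L_m$ and $L_m'$ through $t_m$, with $j_m\in B_{z_m,L_m}\cap B_{z_m',L_m'}$.
A \emph{frame} is a choice of points $z_m,z_m'$, points $s_m\in L_m$, $s_m'\in L_m'$ and a row $b$, in general position, where $a_m=z_mz_m'$.
By ($*$) again, a frame is determined by $b$ and its four points $s_1,s_1',s_2,s_2'$.

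We first count the frames.
If the four points $z_m,z_m'$ are chosen at random, then the four lines $L_m,L_m'$ are independent and uniform in their pencils.
With probability $1-O(1/q)$, the four points are distinct and differ from $i\cap i'$, the four lines are distinct, and each of these lines contains only one of the six points $t_m,z_m,z_m'$.
Now choose $s_1,s_1',s_2,s_2'$ in turn on their lines, each avoiding the other three lines and all lines spanned by two earlier points.
The line from which we choose contains only one earlier point, so it is none of the lines to be avoided, and there are $q-O(1)$ choices each time.
Finally $b$ has to avoid $O(1)$ points.
There are thus $(1+o(1))q^{10}$ frames.

For a given vertex to be interior to the ladder of a frame, either $b$ must be a given row, or one of the four points must lie on a given line.
This holds for $O(q^9)$ frames.
Discard these frames for all vertices of $W$, which leaves $(1+o(1))q^{10}$.

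A frame determines the eight symbols of a potential ladder.
It yields a ladder exactly when, at each of its four points, the three relevant symbols contain the same column with that base.
At $s=s_1$ this condition reads
\begin{equation}\label{eq:cond}
h_s(st_1)-h_s(sz_1)=h_s(ss_2)-h_s\big(s(i\cap b)\big)=h_s(ss_1')-h_s\big(s(a_1\cap b)\big),
\end{equation}
and the other three conditions are symmetric.
By general position, the six lines in~\eqref{eq:cond} are distinct.
Revealing their values one at a time, we see that~\eqref{eq:cond} has probability $(1+o(1))q^{-2}$.
The four conditions are independent, so the number $Z$ of remaining frames that yield ladders has mean $\mu=(1+o(1))q^2$.

We apply Theorem~\ref{thm:Suen}.
A frame shares one of its four points with $O(q^8)$ others, so $\delta=O(1)$.
To bound $\Delta$, fix a frame and the bijections at its four points, and consider frames sharing exactly $n\ge1$ of these points.
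There are $O(q^{8-2n})$ choices for their four points, and these determine $a_1$ and $a_2$.
The condition at one shared point then determines $b$.
For instance, \eqref{eq:cond} determines the distinct points $i\cap b$ and $a_1\cap b$.
The conditions at the other $4-n$ points hold with probability $O(q^{2n-8})$.
So the conditional expected number of such frames yielding ladders is $O(1)$, and $\Delta=O(\mu)$.

It follows that $\Pr[Z<q^2/3]\le\exp(-\Omega(q^2))$.
There are only $\exp(O(\sqrt q\log q))$ choices for the rectangle and $W$.
\end{proof}

\subsection{An infinite family of non-extremal triple arrays}

\begin{theorem}\label{thm:B}
There is a constant $q_0$ such that, if a projective plane of order $q\ge q_0$ exists, then there is a resolvable
\[
\big((q^2+q+1)\times(q^3+q^2+q+1),\ (q^2+1)(q^2+q+1)\big)\text{-triple array}.
\]
In particular, Conjecture~\ref{conj:B} holds for all prime powers $q\ge q_0$.
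\end{theorem}
\begin{proof}
Fix bijections $h_s$ for which the conclusions of Lemmas~\ref{lm:upper} and~\ref{lm:lower} hold.
We have $rc\le e^5$, so by Theorem~\ref{thm:crit} it suffices to verify (F1)--(F3) with an absolute constant $K$.

For each regular rectangle, select $\lceil q^2/4\rceil$ distinct ladders one at a time.
At each stage, avoid the set $W$ of vertices that are already interior to at least $5q^{3/2}$ selected ladders.
A ladder has 15 interior vertices, so $|W|\le\sqrt q$, and Lemma~\ref{lm:lower} allows us to continue.
A \emph{random ladder} is a uniformly random selected one.
It contains a given interior vertex with probability $O(q^{-1/2})$.
By Lemma~\ref{lm:upper}, the probabilities that it contains a given triangle, summed over all regular rectangles, add up to $\tO(q^4)=\tO(rc/e)$.

Some cells are corners of no regular rectangle, so one more step is needed.
Call a rectangle good if one of its columns, say $j'$, is not $\infty$ and has its base on neither of its rows.
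Any two rows exclude $O(q^2)$ columns $j'$, so (F1) holds.

To \emph{split} $(i,i';j,j')$, choose a uniformly random row $a$, and then uniformly random columns $k\in x(i,a,j)$ and $k'\in x(a,i',j)$.
This divides the rectangle into the tiles $(i,a;j,k)$ and $(a,i';j,k')$ and the rectangles $(i,a;k,j')$ and $(a,i';k',j')$.
Given a good rectangle, split it, and then split both new rectangles, always keeping $j'$.
We obtain six tiles and four rectangles.
Each new vertex takes any given value with probability $O(1/q)$.
Hence, with probability $1-O(1/q)$, all the vertices are distinct, $k,k'\ne\infty$, and no new row contains the base of $j'$.

We claim that the four rectangles are regular with probability $1-O(1/q)$.
In the second split of $(i,a;k,j')$, the random row $a'$ misses the base of $k$ with probability $1-O(1/q)$.
In that case $x(i,a',k)$ has the form $B_{z,L}$ with $z=i\cap a'\notin L$, so $L\ne i,a'$.
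The base of the new column is uniform on $L$.
With probability $1-O(1/q)$, it is off $i$ and $a'$ and differs from the base of $j'$.
The other three rectangles are treated in the same way.

Fill the four rectangles by independent random ladders.
With probability $1-O(q^{-1/2})$ all vertices are distinct, and we have a filling with 152 triangles.
Let $D_\rho$ be this filling, conditioned on success.
Then (F2) holds.

For (F3), run the unconditioned procedure on a uniformly random quadruple $(i,i',j,j')$, stopping if it degenerates.
Each class partitions the columns into symbols of equal size.
So, given distinct rows $i$ and $a$, the column $k$ is uniform whenever $j$ is.
Consequently, each quadruple produced by splitting takes any given value with probability at most $(rc)^{-2}$.
Likewise, each triangle of each tile takes any given value with probability at most $q/(r^2c)\le1/(erc)$, since it fixes one row and one column, and leaves $q$ choices for the other row.
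A given triangle is therefore used with probability
\[
O\Big(\frac1{erc}\Big)+\frac{\tO(rc/e)}{(rc)^2}=\tO\Big(\frac1{erc}\Big).
\]
Multiplying by $(rc)^2$, and by 2 for the conditioning, gives (F3).
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Small parameters}

The thresholds produced by our proof are far beyond the range of the computations in~\cite{GO}.
We have therefore not proved either conjecture in full.
In particular, we do not obtain a $(13\times40,130)$-triple array, which is the case $q=3$ of Conjecture~\ref{conj:B}.
Some threshold in Theorem~\ref{thm:A} is necessary, since the $(3\times4,6)$-unordered triple array cannot be ordered.

\subsection{Open questions}

What is left of Agrawal's conjecture concerns finitely many designs, but it seems to call for a different method.

\begin{problem}
Show that one can take $e_0=3$ in Theorem~\ref{thm:A}.
\end{problem}

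Theorem~\ref{thm:A} applies to every large extremal unordered triple array, whereas Theorem~\ref{thm:B} orders randomly constructed ones.
Several $(7\times15,35)$-unordered triple arrays have no ordering~\cite{GO}, and we do not know whether this can happen for large parameters.

\begin{question}
Can every unordered triple array with sufficiently large replication number be ordered?
In particular, is this true for those obtained from resolutions of $\PG(3,q)$?
\end{question}

\end{document}
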